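\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{All solvable models of bouncing ball dynamics and their comparison
with sinusoidal motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ball bouncing on a periodically moving table is considered. All piecewise
analytic motions of the table for which the time of the next impact can be
found in closed form, for variable amplitude, are determined. Their best
uniform distance from the sinusoid, with $N$ pieces per period, is shown to be
asymptotic to $CN^{-8}$, and the constant $C$ is found. The cubic models used
so far are limited to $N^{-4}$. An explicit two-piece model is given. Its error
is over $2000$ times smaller than that of the known four-piece cubic model, and
it reproduces the period doubling thresholds of all fixed points with relative
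error below $1.3\cdot10^{-4}$.
\end{abstract}

\section{Introduction}

A ball bouncing on a vibrating table is one of the basic examples of nonsmooth
dynamics \cite{diBernardo,Holmes,LuoHan}. Each flight is a parabola and each
impact obeys a linear law, yet the system shows coexisting periodic states,
period doubling and chaos.

To pass from one impact to the next one has to intersect a parabola with the
graph of the table's displacement. For a sinusoidal table this gives a
transcendental equation. It resembles Kepler's equation, which has no
elementary solution, see \cite{Rosenlicht} and, for the general theory,
\cite{Khovanskii}.

Okni\'nski and Radziszewski \cite{OR2010} therefore asked for table motions
that are as close as possible to the sinusoid and keep this equation solvable.
They proposed one quadratic and two cubic models. The best one, $Y_{c_2}$, has
four cubic pieces, and its computed bifurcation diagram resembles the
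sinusoidal one. They later studied these models analytically
\cite{OR2012,OR2013,OR2014}, and Okishio, Ito and Kitahata \cite{OIK} explained
why quadratic and cubic tables bifurcate differently. To our knowledge
$Y_{c_2}$ is still the most accurate solvable model in this literature. Its
error exceeds $10^{-2}$, its acceleration is discontinuous, and its period
doubling thresholds can be wrong by more than $13\%$. In the present work we
find all solvable models and determine how close to the sinusoid they can come.

The plan is the following. In Section 2 we recall the Poincar\'e map, classify
the solvable motions (Theorem \ref{class}), find their optimal accuracy
(Theorem \ref{best}) and construct a two-piece model (Theorem \ref{two}). In
Section 3 bifurcations in the new models are compared with those for the
sinusoid. Section 4 discusses the scope of the results. No simulations are
used, and all decimals come from closed formulas.

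\section{Bouncing ball: solvable motions of the table}

We use the nondimensional Poincar\'e map of \cite{OR2010}:
\begin{subequations}\label{TV}
\begin{align}
\gamma Y(T_{i+1})&=\gamma Y(T_i)-\Delta^2+\Delta V_i,\label{T}\\
V_{i+1}&=-RV_i+2R\Delta+\gamma(1+R)\dot Y(T_{i+1}).\label{V}
\end{align}
\end{subequations}
Here $T_i$ is the time of an impact, $V_i$ is the velocity after it and
$\Delta=T_{i+1}-T_i$. The control parameters are the amplitude $\gamma>0$ and
the coefficient of restitution $0\le R<1$.

A \emph{motion with $N$ pieces} is a continuous function $Y$ of period $1$,
independent of $\gamma$, whose period splits into $N$ closed intervals. On each
of them $Y$ agrees with a function analytic in a neighbourhood of the interval.
The sinusoidal motion is $Y_s(T)=\sin2\pi T$. A flight is \emph{regular} if the
ball stays strictly above the table between $T_i$ and $T_{i+1}$ and the
relative velocity is nonzero at both ends. If such a flight ends inside a
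piece, then $T_{i+1}$ is locally an analytic function of $(V_i,\gamma)$ for
fixed $T_i$.

\subsection{Classification}

We understand closed form in Liouville's sense. All differential fields below
contain $\mathbb C$ and consist of meromorphic germs in two variables $a,b$.
The symbol $\partial$ stands for each of $\partial_a,\partial_b$. A
\emph{tower} over $K$ is a chain $K=K_0\subset\dots\subset K_m$ with
$K_{j+1}=K_j(t)$, where either $\partial t\in K_j$ for both derivatives or
$\partial t/t\in K_j$ for both. A function is \emph{Liouvillian} if it lies in
a tower over $\mathbb C(a,b)$. This covers all formulas built from radicals,
exponentials, logarithms, trigonometric functions, their inverses and
quadratures.

A motion is \emph{solvable} if, for every regular flight ending inside a piece,
$T_{i+1}$ is a Liouvillian function of $(V_i,\gamma)$. Nothing is required of
the dependence on $T_i$. A \emph{quartic arc} is an analytic function on an
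interval that satisfies a nontrivial real equation
\begin{equation}\label{F}
F(T,Y)=\alpha Y^2+q(T)Y+p(T)=0,\qquad \deg q\le2,\quad\deg p\le4,
\end{equation}
with a constant $\alpha$ and polynomials $q,p$. The polynomials $F$ in
(\ref{F}) are those of weighted degree at most $4$, when $T$ has weight $1$ and
$Y$ has weight $2$. Affine changes of $T$ and addition of a linear function of
$T$ preserve quartic arcs.

\begin{theorem}\label{class}
A motion is solvable if and only if each of its pieces is a quartic arc. In
that case $T_{i+1}$ is a root of an equation of degree at most four, and so is
given by radicals.
\end{theorem}

Thus transcendental functions and quadratures give no additional models. The
proof needs two lemmas and the following standard remark.

\medskip\noindent
$(*)$ Let $t$ be algebraic of degree $n$ over a differential field $L$. If
$\partial t\in L$, then $nt-\operatorname{Tr}t$ is constant, so $t\in L$. If
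$\partial t/t\in L$, then $t^n/\operatorname{Norm}t$ is constant, so
$t^n\in L$.
\medskip

The first lemma is a two-variable form of a result of Srinivasan
\cite{Srinivasan}. We include a proof.

\begin{lemma}\label{sub}
Let $K\subsetneq L$ be differential fields, with $L$ contained in a tower over
$K$. Then $L$ contains a finite-dimensional $K$-space $W\not\subset K$ that is
closed under $\partial$.
\end{lemma}

\begin{proof}
We use induction on the length of the tower, length zero being vacuous. Let
$K_1=K(t)$. Whenever $L(t)\ne K(t)$, the inductive hypothesis gives a space
$W_1$ for the pair $K(t)\subset L(t)$, and we may assume $1\in W_1$.

Let $t$ be algebraic of degree $n$ over $L$. By $(*)$, $t^n\in L$. If
$t^n\notin K$, take $W=K+Kt^n$. Otherwise $1,t,\dots,t^{n-1}$ is a basis both
of $K(t)$ over $K$ and of $L(t)$ over $L$. Hence $W_1$ exists. Let $W$ be the
set of coefficients $\ell_0$ of the elements $\sum\ell_jt^j\in W_1$. It is
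finite-dimensional, and it is closed under $\partial$ because $\partial$
preserves each $Lt^j$. Multiplication by $t^{-j}$ shows that $W$ contains every
$\ell_j$, so $W\not\subset K$.

Let $t$ be transcendental over $L$. Again $W_1$ exists. Expand its elements in
powers of $1/t$, and let $W$ be the set of $\ell\in L$ for which $W_1$ contains
an element $\ell+O(1/t)$. Since $\partial$ preserves $O(1/t)$, it preserves
$W$. Elements with $K$-independent $\ell$ are $K(t)$-independent, so $W$ is
finite-dimensional. Since $L(t)\cap K((1/t))=K(t)$, some element of $W_1$ has a
first coefficient outside $K$. Subtracting the preceding terms and multiplying
by a power of $t$, we see that this coefficient lies in $W$.
\end{proof}

\begin{lemma}\label{line}
Let $Z$ be analytic in a disc $D$, and let $u(a,b)$ be a local branch of a
simple root of $Z(u)=au+b$. If $u(a,b)$ is Liouvillian, then the graph of $Z$
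lies on an algebraic curve of degree at most four.
\end{lemma}

\begin{proof}
Put $K=\mathbb C(a,b)$. Suppose first that $G(u,Z(u))=0$ for an irreducible
polynomial $G$ of degree $n$. The monodromy group of a general line section of
an irreducible complex plane curve of degree $n$ is the symmetric group $S_n$
\cite[Ch.~III, \S1]{ACGH}. It equals the Galois group of $G(u,au+b)$ over $K$
\cite{Harris}. By $(*)$, each step of a tower is purely transcendental or
cyclic. It therefore replaces the Galois group by a normal subgroup with cyclic
quotient. For $n\ge5$ the group always contains $A_n$, so there is no root in
the tower. Hence $n\le4$.

Suppose now that $Z$ is transcendental. We reach a contradiction in three
steps.

\emph{Step 1: a linear equation.} Let $M$ be the field of meromorphic functions
of $u\in D$. In the coordinates $(u,a)$ we have
\[
b=Z(u)-au,\qquad \partial_b=(Z'(u)-a)^{-1}\partial_u,\qquad
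\partial_a|_b=\partial_a|_u+u\,\partial_b .
\]
So the differential field $L$ generated by $u$ over $K$ lies in $M(a)$. Since
$u,a,b$ are algebraically independent, $L\ne K$. Lemma \ref{sub} gives
$\rho(u,a)\in M(a)\setminus K$ and polynomials $p_j$, with $p_r\ne0$, such that
\begin{equation}\label{ode}
\sum_{j=0}^rp_j(a,b)\,\partial_b^j\rho=0.
\end{equation}
This is an identity in $M(a)$, so it holds on $D\times\mathbb C$.

\emph{Step 2: a symmetry.} The tangents to the graph form the curve $a=Z'(u)$,
$b=Z(u)-uZ'(u)$. If this curve were algebraic, then $u=-db/da$ and $Z=au+b$
would be algebraic functions of $a$ along it, and $Z$ would be algebraic in
$u$. Hence there is $u_1\in D$ with $Z''(u_1)\ne0$ whose tangent $(a_1,b_1)$
satisfies $p_r(a_1,b_1)\ne0$.

For $a$ near $a_1$, the map $u\mapsto Z(u)-au$ makes a connected neighbourhood
of $u_1$ a branched double cover of a small disc about $b_1$. Equation
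(\ref{ode}) has no singular point in this disc, so its solutions are
single-valued there. Thus $\rho$ takes equal values on the two sheets. In other
words, for $u,v$ near $u_1$ we have the meromorphic identity
\begin{equation}\label{sym}
\rho\bigl(u,a(u,v)\bigr)=\rho\bigl(v,a(u,v)\bigr),\qquad
a(u,v)=\frac{Z(u)-Z(v)}{u-v}.
\end{equation}

\emph{Step 3: rationality.} Put $M_0=\mathbb C(u,Z(u))$. For different fixed
$v$, the functions $a(\cdot,v)$ are different elements of $M_0$. For generic
$v$ the right side of (\ref{sym}) also lies in $M_0$. So the rational function
$\rho\in M(a)$ takes values in $M_0$ at infinitely many points of $M_0$.

It follows that $\rho\in M_0(a)$. Indeed, let $\rho$ have degree $n$ in $a$,
and impose $P=\rho Q$ at $2n+1$ of these points on polynomials $P,Q$ of degree
at most $n$. This linear system has coefficients in $M_0$ and a nonzero
solution over $M$. It thus has one over $M_0$, and every nonzero solution
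gives $P/Q=\rho$.

Substituting $Z=au+b$, we can write $\rho=\tilde\rho(u,a,b)$ with $\tilde\rho$
rational over $\mathbb C$. Identity (\ref{sym}) now reads
$\tilde\rho(u,a,b)=\tilde\rho(v,a,b)$, where $(a,b)$ is the chord through the
points with abscissae $u,v$. The functions $u,v,a,b$ generate the same field as
$u,Z(u),v,Z(v)$, so they are algebraically independent. Therefore $\tilde\rho$
does not depend on its first argument. This means $\rho\in K$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let a regular flight end on a quartic arc, and take $F$ irreducible. By
(\ref{T}),
\begin{equation}\label{quartic}
F\bigl(T_i+\Delta,\;Y(T_i)+\Delta(V_i-\Delta)/\gamma\bigr)=0.
\end{equation}
This equation has degree at most four in $\Delta$. It is nontrivial, since
otherwise the arc would coincide with the flight parabola.

Conversely, let $Y$ be solvable, with Lipschitz constant $\ell$. Constant
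pieces are quartic arcs, so consider a point $T_*$ inside a nonconstant piece
and put $Y_*=Y(T_*)$. Take $\gamma=1$, an integer $k>2\ell$, $T_i=T_*-k$ and
$V_i=k$. At time $T_i+\tau$ the height of the ball above the table is at least
$\tau(k-\tau)-\ell\min(\tau,k-\tau)$. So the flight is regular and ends at
$T_*$. For nearby $(V_i,\gamma)$, Eq.~(\ref{T}) becomes
\[
Z(\Delta):=\frac{Y(T_i+\Delta)-Y_*}{\Delta}=a\Delta+b,\qquad
a=-\frac1\gamma,\quad b=\frac{V_i}\gamma .
\]
The change from $(V_i,\gamma)$ to $(a,b)$ is birational. By Lemma \ref{line},
for every such $k$ the graph of $Z$ lies on a curve of degree at most four.

In particular the piece satisfies an irreducible polynomial equation
$F(T,Y)=0$. As the piece is nonconstant, $F(\cdot,Y_*)\not\equiv0$, and we
choose $k$ with $F(T_i,Y_*)\ne0$. Put
\[
G(\Delta,Z)=F(T_i+\Delta,\,Y_*+\Delta Z).
\]
This polynomial is irreducible, because the substitution is invertible over
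$\mathbb C[\Delta,\Delta^{-1}]$ and $\Delta$ does not divide $G$. Hence
$\deg G\le4$. But $\deg G$ is exactly the weighted degree of $F$. The real or
the imaginary part of $F$ now gives (\ref{F}).
\end{proof}

\subsection{The best approximation of sinusoidal motion}

From now on $\theta=2\pi T$ and $y(\theta)=Y(T)$. Let $E_N$ be the infimum of
$\max|Y-Y_s|$ over all solvable motions with at most $N$ pieces. Define
\begin{equation}\label{kappa}
\kappa(\theta)=\frac{\cos^2\theta\,(176-\sin^2\theta)}
{441000\,\sin\theta\,(14+\sin^2\theta)},\qquad
\Lambda=\int_0^{\pi/2}\kappa(\theta)^{1/8}\,d\theta .
\end{equation}

\begin{theorem}\label{best}
{\rm(a)} For all large $N$ there is a solvable motion $Y_N$ of class $C^3$,
with at most $N$ pieces, such that
\[
\max\bigl|Y_N^{(j)}-Y_s^{(j)}\bigr|=O(N^{j-8}),\qquad j=0,1,2,3.
\]
{\rm(b)} $\displaystyle\lim_{N\to\infty}N^8E_N=2\Lambda^8$.
\end{theorem}

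The ratio $(176-\sin^2\theta)/(14+\sin^2\theta)$ lies between $35/3$ and
$88/7$. The remaining integral is the beta value
$\frac12B(\frac7{16},\frac58)$, and so $2\Lambda^8\approx1.4\cdot10^{-3}$.

We shall use Chebyshev's inequality for a smooth function on an interval $I$
of length $h$:
\begin{equation}\label{cheb}
\max_I|f|\ge\frac{2}{n!}\Bigl(\frac h4\Bigr)^n\min_I|f^{(n)}|.
\end{equation}
It shows that $N$ cubic pieces leave an error of order at least $N^{-4}$, and
$N$ polynomial pieces of degree four an error of order at least $N^{-5}$. Our
arcs are quadratic approximants in the sense of Shafer \cite{Shafer}. The
joints are placed by the method familiar from splines with variable knots
\cite{deBoor}.

For $F$ of the form (\ref{F}), written in the variables $(\theta,y)$, put
$\phi(\theta)=F(\theta,\sin\theta)$ and $\psi(\theta)=F_y(\theta,\sin\theta)$.
In terms of the error $e=y-\sin\theta$, the equation $F=0$ is
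\begin{equation}\label{err}
\phi+\psi e+\alpha e^2=0.
\end{equation}

\begin{lemma}\label{local}
There is $\eta>0$ with the following property. Let $I\subset[0,2\pi]$ have
length $h$ and midpoint $\theta_0$, and suppose $h\le\eta d$, where
$d=\operatorname{dist}(\theta_0,\frac\pi2\mathbb Z)$. Let $\omega$ be a monic
polynomial of degree $8$ with all zeros in $I$. Then there is a quartic arc
$y=\sin\theta+\omega Q$ on $I$, with $Q$ holomorphic and uniformly $O(1/d)$ in
the disc $|\theta-\theta_0|\le h$. If $d$ is bounded away from zero, then
$Q=\kappa(\theta_0)+O(h)$.
\end{lemma}

\begin{proof}
Put $s=\sin\theta_0$, $c=\cos\theta_0$, $x=\theta-\theta_0$ and
$g=y-s-cx+sx^2/2$. The polynomials (\ref{F}) have the basis
\[
1,\ x,\ x^2,\ x^3,\ x^4,\ g,\ xg,\ x^2g,\ g^2 .
\]
Let $\theta_1,\dots,\theta_8$ be the zeros of $\omega$. We require the divided
differences $\phi[\theta_1,\dots,\theta_l]$, $1\le l\le8$, to vanish. As the
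coefficients of $F$ we take the signed maximal minors of this $8\times9$
system. They are analytic in $\theta_0,\dots,\theta_8$. Hence $F=F_0+O(h)$,
where $F_0$ corresponds to $\theta_1=\dots=\theta_8=\theta_0$.

Along $y=\sin\theta$, the derivatives of orders $5,6,7,8$ of $g,xg,x^2g,g^2$ at
$\theta_0$ are the rows of
\[
\begin{pmatrix}
c&5s&-20c&0\\
-s&6c&30s&20c^2\\
-c&-7s&42c&-70sc\\
s&-8c&-56s&70s^2-112c^2
\end{pmatrix}.
\]
The same derivatives of $1,\dots,x^4$ vanish. So, after division by a fixed
numerical factor, $\psi_0(\theta_0)$ is the cofactor of the lower left entry
and $\phi_0^{(8)}(\theta_0)$ is the determinant:
\begin{equation}\label{minors}
\psi_0(\theta_0)=700\,sc\,(14+s^2),\qquad
\phi_0^{(8)}(\theta_0)=-64\,c^3(176-s^2).
\end{equation}
In particular $\phi_0^{(8)}(\theta_0)=-8!\,\kappa(\theta_0)\psi_0(\theta_0)$.

For small $\eta$ we get $|\psi|\ge\mathrm{const}\cdot d$ in the disc. Also
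$\phi/\omega=\phi[\theta_1,\dots,\theta_8,\theta]
=\phi_0^{(8)}(\theta_0)/8!+O(h)$. Thus $\alpha\phi/\psi^2=O(h^8/d^2)$ is small,
and (\ref{err}) has the solution $e=\omega Q$ with
\[
Q=\frac{-2\,\phi/\omega}{\psi\,\bigl(1+\sqrt{1-4\alpha\phi/\psi^2}\bigr)}.
\]
Both estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{best}]
(a) Let $n=\lfloor N/8\rfloor$. On both sides of each point of
$\frac\pi2\mathbb Z$ put joints at the distances $d_l=\frac\pi4(l/n)^3$,
$J\le l\le n$. The intervals between them have lengths
$h_l=O(l^2/n^3)=O(d_l/l)$. Lemma \ref{local} applies to all of them if the
constant $J\ge2$ is large enough.

Let $\omega$ have fourfold zeros at both ends of the interval. Then the arc
agrees with the sine there up to the third derivative. For $j\le3$, Cauchy's
estimates give
\[
e^{(j)}=O(h_l^{8-j}/d_l)=O(l^{13-2j}n^{3j-21})=O(n^{j-8}).
\]

There remain four gaps $[\xi,\xi+h]$ with $h=2d_J=O(n^{-3})$. On each of them
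take the Taylor polynomial of degree four of the sine at $\xi$, and add
$\sum_{l=0}^3c_l(\theta-\xi-lh/4)_+^4$. Matching the derivatives of orders $0$
to $3$ at $\xi+h$ is a rescaled Vandermonde system, and it gives $c_l=O(h)$. So
on the gaps $e^{(j)}=O(h^{5-j})=O(n^{j-8})$ for $j\le3$. The resulting motion
is $C^3$ and has $8(n-J)+16\le N$ pieces.

(b) Fix a small $\delta>0$. Let $\Omega$ be $[0,2\pi]$ with the open
$\delta$-neighbourhood of $\frac\pi2\mathbb Z$ removed. The integral of
$|\kappa|^{1/8}$ has the same value $\Lambda_\delta$ on each of the four
components of $\Omega$, and $\Lambda_\delta\to\Lambda$ as $\delta\to0$.

\emph{Lower bound.} Consider solvable motions with at most $N$ pieces and
errors $\varepsilon\to0$. Their joints cut $\Omega$ into at most $N+4$
intervals. On each interval $I$, Theorem \ref{class} gives a polynomial $F$,
whose coefficient vector we normalize to length one. By (\ref{err}),
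\begin{equation}\label{res}
|\phi|\le(|\psi|+\varepsilon)\,\varepsilon\quad\text{on }I.
\end{equation}
The lengths $h$ of these intervals tend to zero uniformly, since otherwise a
limit of the $F$ would be an algebraic equation for the sine. We claim that,
uniformly in $I$,
\begin{equation}\label{claim}
\varepsilon\ge2(h/4)^8|\kappa(\theta_0)|\,(1-o(1)).
\end{equation}

Since $\kappa$ is bounded on $\Omega$, we may assume $\varepsilon=O(h^8)$. Then
$\phi$ is $O(h^8)$ on $I$, and so is its Taylor polynomial of degree $7$ at the
midpoint $\theta_0$. The eight coefficients of this polynomial are therefore
$O(h)$. By (\ref{minors}) they are independent linear functionals of $F$,
uniformly for $\theta_0\in\Omega$. So $F$ is within $O(h)$ of a normalized
multiple of $F_0$. Hence $|\psi(\theta_0)|$ is bounded below, and
$\phi^{(8)}=-8!\,\kappa(\theta_0)\psi(\theta_0)+O(h)$ on $I$. Now (\ref{cheb})
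and (\ref{res}) give (\ref{claim}).

Taking eighth roots and summing over the intervals, we get
\[
4\Lambda_\delta\le4(N+4)(\varepsilon/2)^{1/8}(1+o(1)).
\]
Thus $\liminf N^8E_N\ge2\Lambda_\delta^8$ for every $\delta$.

\emph{Upper bound.} Cut each component of $\Omega$ into $n$ intervals with
equal integrals of $|\kappa|^{1/8}$. Apply Lemma \ref{local} with the monic
Chebyshev polynomial of each interval. Then $|\omega|\le2(h/4)^8$, and $\omega$
equals $2(h/4)^8$ at both ends. Put $\varepsilon_n=2(\Lambda_\delta/4n)^8$. The
error is at most $\varepsilon_n(1+o(1))$, and at the ends it equals
$\varepsilon_n(\operatorname{sgn}\kappa+o(1))$. The sign of $\kappa$ is
constant on each component. So the jumps can be removed by adding linear
functions of size $o(\varepsilon_n)$.

In each of the four gaps use the motion $Y_{N'}$ of part (a), with
$N'=\lceil\delta^{-1/6}n\rceil$, plus the linear function that makes the result
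continuous. The gaps contain $O(\delta^{1/3}N'+1)=O(\delta^{1/6}n+1)$ pieces.
The error in them is at most $\varepsilon_n(1+o(1))+O(\delta^{4/3}n^{-8})$. The
constants in these $O$-terms do not depend on $\delta$. Since $E_N$ is
nonincreasing,
\[
\limsup N^8E_N\le\bigl(1+O(\delta^{1/6})\bigr)
\bigl(2\Lambda_\delta^8+O(\delta^{4/3})\bigr).
\]
It remains to let $\delta\to0$.
\end{proof}

\subsection{A model with two pieces}

The gain is already large for $N=2$. For $0\le T\le\frac12$ let $v=8T(1-2T)$,
which is the quadratic model $Y_q$ of \cite{OR2010}. Let $Y_a(T)$ be the
nonnegative root of
\begin{equation}\label{model}
\alpha Y_a^2+(1-\beta v)\,Y_a=\frac\pi4v+\sigma v^2,
\end{equation}
where
\begin{align*}
\alpha&=\frac{128-56\pi+8\pi^2-\pi^3}{(4-\pi)^2(\pi^2-8)}\approx0.015512,\\
\beta&=\frac{\pi^4-8\pi^3+48\pi}{(4-\pi)^2(\pi^2-8)}\approx0.112747,\\
\sigma&=1+\alpha-\beta-\frac\pi4\approx0.117367.
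\end{align*}
Extend it by $Y_a(T+\frac12)=-Y_a(T)$. Equation (\ref{model}) has the form
(\ref{F}), so impact times are roots of the quartic (\ref{quartic}).

\begin{theorem}\label{two}
The motion $Y_a$ is of class $C^3$. Its error $e(\theta)=y_a(\theta)-\sin\theta$
vanishes together with $e'$ and $e''$ on $\frac\pi2\mathbb Z$, and
\begin{equation}\label{bounds}
|e|<5\cdot10^{-6},\quad|e'|<1.7\cdot10^{-5},\quad
|e''|<1.27\cdot10^{-4},\quad|e'''|<0.08.
\end{equation}
\end{theorem}

For comparison, the error of $Y_{c_2}$ at $T=\frac18$ is
$\frac{\sqrt2}2-\frac12-\frac\pi{16}>10^{-2}$.

\begin{proof}
Put $\lambda=\pi/2$, $u=4T-1\in[-1,1]$ and $w=u^2=1-v$. Then $\sin\theta$
equals the entire function $S(w)=\cos(\lambda\sqrt w)$, and
\[
\phi(w)=\alpha S^2+(1-\beta v)S-\tfrac\pi4v-\sigma v^2 .
\]
We have $S=1-\frac{\pi^2}8w+O(w^2)$ and
$S=\frac\pi4v+\frac\pi{16}v^2+O(v^3)$. The constants $\alpha,\beta,\sigma$
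solve the linear system
\begin{gather*}
\alpha+1-\beta=\tfrac\pi4+\sigma,\qquad
\tfrac{\pi^2}8(2\alpha+1-\beta)-\beta=\tfrac\pi4+2\sigma,\\
\tfrac{\pi^2}{16}\alpha+\tfrac\pi{16}-\tfrac\pi4\beta=\sigma .
\end{gather*}
It says that $\phi$ has a double zero at $w=0$ and a triple zero at $w=1$. Thus
\begin{equation}\label{factor}
\phi=w^2(w-1)^3H(w),\qquad H(w)=\phi[0,0,1,1,1,w].
\end{equation}
In (\ref{err}), both $\psi+\alpha e$ and $\psi+2\alpha e$ are at least
$1-\beta>0.887$, because $S\ge0$ and $Y_a\ge0$. So $e$ vanishes to at least
third order at $\theta=0,\frac\pi2,\pi$. The function $y_a$ is odd about each
joint, and $y_a=y_a''=0$ there. Hence it is $C^3$.

For $n\ge5$ the coefficient of $w^n$ in $\phi$ is
\[
\phi_n=(-1)^n\frac{\lambda^{2n}}{(2n)!}\,b_n,\qquad
b_n=2^{2n-1}\alpha+1-\beta-2n(2n-1)\frac{\beta}{\lambda^2}.
\]
Here $\beta/\lambda^2\approx0.045695$, $b_5\approx4.717$ and
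$2^{2n-2}\alpha<b_n<2^{2n-1}\alpha$. Consequently
\[
|\phi_5|<\mu:=1.2\cdot10^{-4},\qquad
\frac{(n+1)|\phi_{n+1}|}{|\phi_n|}<\frac{\pi^2}{2n+1}<1.
\]
For $k\ge5$ and $0\le w\le1$ the series for $\phi^{(k)}(w)$ thus alternates
with decreasing terms, so $|\phi^{(k)}(w)|\le5!\,\mu$. The mean value theorem
for divided differences gives $|H^{(j)}|\le\mu/\binom{5+j}{j}$.

We now differentiate with respect to $u$. The polynomial $m=u^4(1-u^2)^3$ has
\begin{gather*}
m'=2u^3(1-w)^2(2-5w),\qquad m''=6w(1-w)(1-5w)(2-3w),\\
m'''=24u-360u^3+1008u^5-720u^7.
\end{gather*}
We bound $m$ and $m'$ by their values at critical points, and $m'''$ by the sum
of the moduli of its coefficients. On the three intervals cut out by
$w=\frac15$ and $w=\frac23$, grouping the factors of $m''$ in pairs bounds it
by $6\cdot\frac1{20}\cdot2$, $6\cdot\frac14\cdot\frac{49}{60}$ and
$6\cdot\frac1{12}\cdot4$. This gives the first row of the following table of
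bounds on $[-1,1]$.
\[
\begin{array}{c|cccc}
\text{order of derivative}&0&1&2&3\\\hline
m&0.035&0.17&2&2112\\
H(u^2)/\mu&1&1/3&11/21&5/7\\
\phi/\mu&0.035&0.182&2.14&2115\\
e/\mu&0.04&0.22&2.6&2400
\end{array}
\]
The second row follows from the chain rule, and the third from (\ref{factor}).
For the last row, note that the first three derivatives of
$\psi=2\alpha\cos\lambda u+1-\beta+\beta u^2$ are less than $0.23$ in modulus.
With $\chi=\psi+2\alpha e>0.887$, use in turn
\begin{gather*}
(\psi+\alpha e)e=-\phi,\qquad \chi e'=-\phi'-\psi'e,\\
\chi e''=-\phi''-2\psi'e'-\psi''e-2\alpha e'^2,\\
\chi e'''=-\phi'''-3\psi'e''-3\psi''e'-\psi'''e-6\alpha e'e''.
\end{gather*}
Since $d/d\theta=\lambda^{-1}d/du$, the last row implies (\ref{bounds}).
\end{proof}

\section{Comparison of bifurcations}

We first recall the known conditions for fixed points with one impact per $k$
periods \cite{LuoHan,OR2014,OIK}. Setting $\Delta=k$ and $V_{i+1}=V_i$ in
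(\ref{TV}) gives $V_i=k$ and $\gamma\dot Y=k(1-R)/(1+R)$. The Jacobian matrix
has determinant $R^2$ and trace $1+R^2+\frac12(1+R)^2\gamma\ddot Y$. So a
linearly stable fixed point has phase $\theta$ exactly when
\begin{equation}\label{AB}
\gamma y'(\theta)=A:=\frac{k(1-R)}{2\pi(1+R)},\qquad
0<-\gamma y''(\theta)<B:=\frac{1+R^2}{\pi^2(1+R)^2}.
\end{equation}
At $-\gamma y''=B$ one multiplier equals $-1$, which is the period doubling
threshold. For the sinusoid the interval of stability is
$A<\gamma<\gamma_s=\sqrt{A^2+B^2}$.

\begin{theorem}\label{fixed}
Let $k\ge1$ and $0\le R<1$. For $Y=Y_a$, Eqs.~(\ref{TV}) have a linearly stable
fixed point with $\Delta=k$ exactly for $\gamma$ in an interval $(A,\gamma_a)$.
This point is unique, one of its multipliers reaches $-1$ at $\gamma_a$, and
\[
|\gamma_a/\gamma_s-1|<1.3\cdot10^{-4}.
\]
If $R>\frac17$, the corresponding flight is regular throughout the interval.
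\end{theorem}

\begin{proof}
By (\ref{bounds}), the vector $z(\theta)=(y_a',-y_a'')$ is within
$1.29\cdot10^{-4}$ of $(\cos\theta,\sin\theta)$, and
$(y_a'')^2-y_a'y_a'''>0.9$. So $z$ turns monotonically, once per period. Also
$z(0)=(1,0)$ and $z(\frac\pi2)=(0,1)$.

Conditions (\ref{AB}) therefore force $0<\theta<\frac\pi2$. On this interval
$\gamma=A/y_a'$ increases from $A$ to $\infty$, and $-\gamma y_a''=A\tan\arg z$
increases from $0$ to $\infty$. The value $B$ is reached exactly once. At that
point $\gamma_az=(A,B)$, so $\gamma_a/\gamma_s=1/|z|$, which gives the
estimate.

Put $\nu=2\pi A$. The function $y_a$ is concave on $[0,\pi]$ and largest at
$\frac\pi2$. Hence at time $\tau$ after the impact the table is at most
$\nu\min(\tau,\frac14)$ above the impact level. For $k-\frac12\le\tau\le k$ it
is not above that level. If $R>\frac17$, then $\nu<k-\frac14$, so the height
$\tau(k-\tau)$ of the ball exceeds these bounds for $0<\tau<k$. The relative
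velocities at the two ends are $k-\nu>0$ and $-k-\nu<0$.
\end{proof}

Thus every stable fixed point is born at the same amplitude as for the
sinusoid, and it loses stability within $0.013\%$ of the sinusoidal value,
uniformly in $k$ and $R$. For $Y_{c_2}$ the threshold is given by Eq.~(13) of
the arXiv version of \cite{OR2014}. It is about $3.3\%$ too low for $k=1$,
$R=0.85$. As $R\to1$, its ratio to $\gamma_s$ tends to
$\pi^2/(24-4\pi)\approx0.863$.

The motions $Y_N$ reproduce longer cycles as well.

\begin{theorem}\label{cycles}
Fix $R$. Suppose that at $\gamma=\gamma_*$ the sinusoidal model has a cycle of
regular flights with no multiplier equal to $1$. Then for large $N$ the model
$Y_N$ has a cycle within $O(N^{-7})$ of it, and the coefficients of the two
characteristic polynomials differ by $O(N^{-6})$. If a simple multiplier
crosses $-1$ with nonzero speed at $\gamma_*$, the same happens for $Y_N$ at
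$\gamma_*+O(N^{-6})$.
\end{theorem}

\begin{proof}
A regular flight stays regular under small changes of its initial data and
$C^1$-small changes of $\gamma Y$. Near the cycle, the return map $P$ is thus
obtained from (\ref{TV}) by the implicit function theorem. Its derivatives of
order $j$ in $(T,V,\gamma)$ involve derivatives of $Y$ of order at most $j+1$,
and the denominators are nonzero relative velocities. By Theorem \ref{best}(a),
for $j=0,1,2$ they differ in the two models by $O(N^{j-7})$.

Since $DP-I$ is invertible, the cycle continues to $Y_N$ and to $\gamma$ near
$\gamma_*$. The two branches differ by $O(N^{-7})$, and their derivatives in
$\gamma$ by $O(N^{-6})$. Along them $DP$ differs by $O(N^{-6})$, and its
derivative in $\gamma$ by $O(N^{-5})$. A simple zero of $\det(DP+I)$ therefore
stays simple and moves by $O(N^{-6})$.
\end{proof}

\section{Summary and discussion}

The aim stated in \cite{OR2010} was the closest approximation of sinusoidal
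motion that leaves the impact equation solvable. We have shown that the
solvable motions are exactly those made of the arcs (\ref{F}), and that their
best error is asymptotic to $2\Lambda^8N^{-8}$. The order $N^{-8}$ is attained
by $C^3$ motions. For practical work, the model (\ref{model}) has half as many
pieces as $Y_{c_2}$, two more continuous derivatives and an error over $2000$
times smaller. The price is a quartic equation in place of a cubic one.

These results have three limits. First, the optimality is asymptotic, and $Y_a$
is not claimed to be the best two-piece model. Second, as in \cite{OR2010}, one
shape $Y$ serves all amplitudes. A table designed for a single value of
$\gamma$ has more freedom, since it suffices that the graph of
$T^2+\gamma Y(T)$ lie on a plane quartic. Third, Theorem \ref{cycles} covers
any finite number of regular, transversal period doublings. It does not cover
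grazing or an infinite cascade for fixed $N$.

\end{document}
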